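\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ent}{\mathrm{ent}}

\title{A Short Proof for Parametrized Metrical Service Systems\\ on Weighted Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a parametrized metrical service system, a server chases sets drawn from a fixed family of $m$ request types. Gan, Sun and Umboh (2026) used an interval covering program and the primal-dual method to obtain a deterministic $2m$-competitive algorithm on weighted stars.

We give a short elementary proof of their theorem, with strict competitive ratio $2m-1$. Whenever the server has to move, it goes to the final state of an optimal offline solution. The analysis is one inequality followed by a telescoping sum, and uses no linear programming. A variant analyzed by the same argument has ratio $m-1$ when an additive constant is allowed, which is optimal.
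\end{abstract}

\section{Introduction}

In the \emph{metrical service system} (MSS) problem~\cite{CL91}, subsets of a metric space arrive online. A server must enter each set before seeing the next, and pays the distance it travels. MSS is the special case of metrical task systems~\cite{BLS87} with service costs in $\{0,\infty\}$. With unrestricted requests, the competitive ratio grows with the number of states, so one looks for other parameters that control it. A classical choice is the maximum size of a request; see~\cite{CT26} for recent progress.

\paragraph{Parametrized MSS.}
Bubeck and Rabani~\cite{BR20} took the number $m$ of distinct requests as the parameter. They showed that on large uniform metrics the competitive ratio is $\Theta(m)$, with or without randomization. For weighted stars, the best deterministic bound was $O(2^m)$ until Gan, Sun and Umboh~\cite{GSU26} gave a strictly $2m$-competitive algorithm. This is the first main theorem of their paper and the subject of ours. Their results on hierarchically separated trees and general metrics are independent of it, and we do not revisit them.

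\subsection{Our Contributions}

\paragraph{A short proof.}
We prove the theorem of Gan, Sun and Umboh from first principles, with a slightly smaller constant.

\begin{theorem}\label{thm:main}
Parametrized MSS with $m$ request types on weighted stars admits a deterministic algorithm with strict competitive ratio $2m-1$.
\end{theorem}

The whole proof is in Section~\ref{sec:star} and relies on no outside result.

\paragraph{The exact ratio.}
As a by-product, we determine the worst-case deterministic ratio when an additive constant is allowed.

\begin{theorem}\label{thm:exact}
For $m\ge2$, parametrized MSS with $m$ request types on weighted stars admits a deterministic $(m-1)$-competitive algorithm. On some weighted star, no deterministic algorithm has a smaller ratio.
\end{theorem}

\subsection{Our Techniques}

\paragraph{The primal-dual proof.}
The only earlier proof we know is that of~\cite[Section~3]{GSU26}. It first changes the cost model so that only entering a state is charged. It then labels states by sets of request types and makes the weights monotone in the labels. The offline problem is bounded by an interval covering program, for which a dual solution is built online and shown to be feasible. Finally, a counting argument shows that each dual variable is charged at most $m$ times.

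\paragraph{Following the optimum.}
We work on the given star with the given costs, and compare directly with the offline optimum. Our algorithm moves to the final state of an optimal solution. This is an old rule, known as the retrospective algorithm in the literature on work functions (see the survey~\cite{Kou09}).

Suppose that a request $K$ pushes the server out of a state $s$. The optimal solution that led us to $s$ must have entered $s$ after the previous occurrence of $K$, because $s\notin K$. So the optimum has grown by at least the weight of $s$ since that occurrence. These increments telescope for each of the $m$ types.

\paragraph{Relation between the proofs.}
We arrived at this argument by reading the dual update of~\cite{GSU26} as a dynamic program. In their notation, the prefix sums $Y_t=y_1+\dots+y_t$ of the dual variables satisfy $Y_t=\min_{i\le t}\{Y_{i-1}+d_{S_{i,t}}\}$, which is the recurrence for the cheapest interval cover. Their algorithm therefore also follows an optimum, for the modified costs, and it is essentially the variant in our Section~\ref{sec:exact}. We keep two ideas from their analysis: only requests that force a move matter, and such a request differs from all those that the abandoned state serves. What is new is to charge each state to the request that evicts it, measured against the true optimum. This makes the change of costs, the labels, both programs and the counting argument unnecessary.

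\section{Preliminaries}

A \emph{weighted star} is a finite\footnote{Finiteness is used in Theorem~\ref{thm:main} only to ensure that optimal solutions exist. It suffices, as is implicit in~\cite{GSU26}, that there is a lightest state among those lying in any given combination of request types.} set $X$ of states with weights $w\colon X\to\mathbb{R}_{\ge0}$, where $d(x,y)=w(x)+w(y)$ for $x\ne y$ and $d(x,x)=0$. We are given an initial state $s_0$ and non-empty sets $K_1,\dots,K_m\subseteq X$, called \emph{request types}. An input $\sigma$ is a finite sequence of these sets.

A \emph{solution} for requests $\rho_1,\dots,\rho_t$ is a sequence $x=(x_0,\dots,x_t)$ with $x_0=s_0$ and $x_u\in\rho_u$ for $1\le u\le t$. Its cost is $\cost(x)=\sum_{u=1}^t d(x_{u-1},x_u)$. We write $\cost^*(\sigma)$ for the least cost of a solution for $\sigma$. An online algorithm is \emph{$c$-competitive} if it pays at most $c\cdot\cost^*(\sigma)+\beta$ on every input $\sigma$, where $\beta$ does not depend on $\sigma$. The ratio is \emph{strict} if $\beta=0$.

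\section{Weighted Stars}\label{sec:star}

\paragraph{Algorithm.}
If the server already lies in the requested set, ignore the request. Otherwise, record the request, compute an optimal solution for the sequence of requests recorded so far, and move to its final state. Ties are broken by any fixed rule.

\paragraph{Algorithm analysis.}
Fix an input $\sigma$ and let $\rho_1,\dots,\rho_T$ be the recorded requests. We may assume $T\ge1$, since otherwise the algorithm pays nothing. Let $s_t$ be the state of the server after $\rho_t$, so that $s_{t-1}\notin\rho_t$ and $s_t\in\rho_t$. Let $\OPT_t$ be the optimal cost for $\rho_1,\dots,\rho_t$. By the triangle inequality, deleting requests cannot increase the optimum, so
\[
0=\OPT_0\le\OPT_1\le\dots\le\OPT_T\le\cost^*(\sigma).
\]
Let $p(t)$ be the last step before $t$ with the same request as step $t$, and let $p(t)=0$ if there is none.

\begin{lemma}\label{lem:step}
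For $1\le t<T$, we have $w(s_t)\le\OPT_t-\OPT_{p(t+1)}$.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_t=s_t$ be the optimal solution computed at step $t$. It is not constant, as $s_0\notin\rho_1$, so there is a last index $q$ with $x_q\ne s_t$. The first $q$ steps cost at least $\OPT_q$, and the next one costs at least $w(s_t)$. Hence $w(s_t)\le\OPT_t-\OPT_q$. The requests $\rho_{q+1},\dots,\rho_t$ all contain $s_t$, while $\rho_{t+1}$ does not. Thus $p(t+1)\le q$, and so $\OPT_{p(t+1)}\le\OPT_q$.
\end{proof}

\begin{lemma}\label{lem:sum}
$\sum_{t=1}^{T-1}w(s_t)\le(m-1)\OPT_T$.
\end{lemma}

\begin{proof}
Sum Lemma~\ref{lem:step} over $1\le t<T$. For $1\le u<T$, the term $\OPT_u$ is added once, and it is subtracted once if the request $\rho_u$ is recorded again later. A term therefore survives only if $u$ is the last occurrence of its type. That type cannot be $\rho_T$, so at most $m-1$ terms survive, each at most $\OPT_T$.
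\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm moves at every recorded step, so its cost is
\begin{equation}\label{eq:alg}
\ALG=w(s_0)+w(s_T)+2\sum_{t=1}^{T-1}w(s_t).
\end{equation}
The optimal solution computed at step $T$ is not constant, so it pays $w(s_0)$ to leave $s_0$ and $w(s_T)$ to enter $s_T$. Hence $w(s_0)+w(s_T)\le\OPT_T$, and Lemma~\ref{lem:sum} gives
\[
\ALG\le\OPT_T+2(m-1)\OPT_T\le(2m-1)\cost^*(\sigma).\qedhere
\]
\end{proof}

\section{The Exact Competitive Ratio}\label{sec:exact}

We now prove Theorem~\ref{thm:exact}. This section is not needed for Theorem~\ref{thm:main}.

\paragraph{Upper bound.}
As in~\cite{GSU26}, define the \emph{entering cost} $\ent(x)$ of a solution $x=(x_0,\dots,x_t)$ as the sum of $w(x_u)$ over the steps $u$ with $x_u\ne x_{u-1}$. A move from $a$ to $b\neq a$ costs $2w(b)+(w(a)-w(b))$, and summing over all moves gives
\begin{equation}\label{eq:ent}
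\cost(x)=2\,\ent(x)+w(s_0)-w(x_t).
\end{equation}
Run the algorithm of Section~\ref{sec:star}, but follow a solution of minimum entering cost. Keep the notation $\rho_t$, $s_t$ and $\OPT_t$ for this run, and let $E_t$ be the minimum entering cost for $\rho_1,\dots,\rho_t$.

\begin{lemma}\label{lem:upper}
This algorithm pays at most $(m-1)\cost^*(\sigma)+(m+1)W$, where $W=\max_{s\in X}w(s)$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:step} and~\ref{lem:sum} use only that the objective is a sum of non-negative step costs and that a move into $s$ costs at least $w(s)$. Both facts hold for the entering cost, so $\sum_{t=1}^{T-1}w(s_t)\le(m-1)E_T$. Applying~\eqref{eq:ent} to a solution of cost $\OPT_T$ gives $2E_T\le\OPT_T+W\le\cost^*(\sigma)+W$. By~\eqref{eq:alg}, the algorithm pays at most $2W+(m-1)(\cost^*(\sigma)+W)$.
\end{proof}

\paragraph{Lower bound.}
The matching bound is the paging lower bound of Sleator and Tarjan~\cite{ST85}, which Bubeck and Rabani also use in this setting.\footnote{The arXiv version of~\cite{BR20} states the deterministic ratio on $n$-point uniform metrics as $\min\{m,n\}$. The argument there applies the $k$-server lower bound with $k+1=\min\{m,n\}$ and so gives $\min\{m,n\}-1$, in agreement with Theorem~\ref{thm:exact}.} We include it for completeness.

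\begin{lemma}\label{lem:lower}
Let $m\geq2$, $X=\{1,\dots,m\}$, $w\equiv1/2$ and $K_i=X\setminus\{i\}$. No deterministic algorithm is $c$-competitive for any $c<m-1$.
\end{lemma}

\begin{proof}
Always request the set that omits the current state of the algorithm. On $T$ requests the algorithm pays $T$. Any $m-1$ consecutive requests have a common state, so the optimum is at most $\lceil T/(m-1)\rceil$. Now let $T\to\infty$.
\end{proof}

Theorem~\ref{thm:exact} follows from Lemmas~\ref{lem:upper} and~\ref{lem:lower}.

\section{Open Problems}

Our bounds place the best strict deterministic ratio on weighted stars between $m-1$ and $2m-1$, and we do not know its exact value. Gan, Sun and Umboh~\cite{GSU26} also ask about parametrized metrical task systems on weighted stars. Lemma~\ref{lem:step} does not carry over directly, because with finite service costs an optimal solution may stay in a state through many occurrences of a request that is costly there.

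\end{document}
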